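\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[papersize={8.5in,11in}]{geometry}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\begin{document}
\title{Limits on Electroweak Gauge Interactions Without a Higgs Particle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lower bounds on the growth of longitudinal $W$ scattering are derived for massive gauge theories without scalar particles. The gauge group is $SU_L(2)\times G'$, with any compact $G'$ and any vector mass matrix. If $N$ massive vector bosons have even electric charge, some tree amplitude $W_LW_L\rightarrow V_LV_L$ grows at least as fast as $4s/[(2N+1)^2v^2]$, and this is attained for every $N$. The largest possible unitarity scale of $W_LW_L$ scattering, summed over final states, is determined to within $22\%$. A further bound depends only on the gauge couplings and the slope of the $W$ self-energy, and holds however many vector bosons there are. The first two bounds extend to composite Higgs models.
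\end{abstract}

\section{Introduction}

A Higgs particle was detected in 2012~\cite{LHC}. How much of its role in the electroweak (EW) theory can be taken over by vector bosons remains a well defined question. It arises again if the Higgs coupling to the $W$ is below its standard value.

Shortly before the discovery, Moffat~\cite{Moffat} proposed a theory without a Higgs particle. Salam's renormalizability condition~\cite{Salam} was to be met by generating the masses from self-energies. Unitarity was to be restored by replacing $M_W^2$ in the amplitude $g^2s(1+\cos\theta)/8M_W^2$ by a running mass $g^2\Pi(s)/4$ with $\Pi(s)\propto s$. This replacement is not valid. The factor $1/M_W^2$ comes from the polarization vectors of on-shell particles and does not run, as was noted in~\cite{Moffat2}. Moreover, gauge invariance requires new vertices to accompany a running self-energy. We shall determine what a running mass can achieve when it is generated consistently by mixing with further vector bosons.

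Two kinds of result are known. The general ones are qualitative: with finitely many particles, bounded tree amplitudes require the Higgs mechanism~\cite{Smith,Cornwall}. The most complete versions use on-shell methods~\cite{Liu,Trott}, and they do not say how small the growing terms can be made. The quantitative results concern particular models. With only the $W$ and $Z$, tree unitarity fails near $1$ TeV~\cite{Lee,Chanowitz}. A tower of vector bosons delays the failure~\cite{Dicus,Csaki}. In a chain of $SU(2)$ groups with $N$ links (a linear moose), the delay is a factor $N$ for elastic $W_LW_L$ scattering and $\sqrt N$ when all channels are coupled~\cite{He,Casalbuoni}. Sum rules for such models are given in~\cite{Sumrules}. Inelastic channels have been studied for five-dimensional models~\cite{Papucci} and for a single triplet of resonances~\cite{Falkowski,Bellazzini}. We know of no previous bound that holds for an arbitrary additional gauge group and mass matrix.

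In the following, we derive three such bounds, Eqs.~(\ref{Bound1}), (\ref{Bound2}) and (\ref{Bound3}). We use the known relation between longitudinal amplitudes and the curvature of the Goldstone manifold~\cite{Alonso,Nagai}. The guiding idea comes from Riemannian geometry: conjugate points of a quotient space force conjugate points in the space above it~\cite{Wilking,Lytchak,Gonzalez}. We shall prove the algebraic form of this idea that we need.

\section{Massive Gauge Theories and Renormalizability}

Let $\fg$ be the Lie algebra of a compact group $G$, with an invariant inner product $(x,y)$ that contains the gauge couplings. On an $SU(2)$ factor with coupling $g$ we have $[T_a,T_b]=\epsilon_{abc}T_c$ and $(T_a,T_b)=\delta_{ab}/g^2$. The boson Lagrangian is
\begin{equation}
\label{Lag}
{\cal L}=-\frac14(F_{\mu\nu},F^{\mu\nu})+\frac12m(V_\mu,V^\mu),\qquad
F_{\mu\nu}=\partial_\mu V_\nu-\partial_\nu V_\mu+[V_\mu,V_\nu].
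\end{equation}
Here $m$ is a positive semidefinite symmetric form. Its null space $\fh$ describes the massless bosons, whose gauge symmetry $H$ must be unbroken:
\begin{equation}
m([h,x],y)+m(x,[h,y])=0,\qquad h\in\fh .
\end{equation}
The longitudinal states form the space ${\cal V}=\fg/\fh$, whose dimension $n$ is the number of real massive vector fields. We write $P$ for the projection onto ${\cal V}$, and $\langle Px,Py\rangle=m(x,y)$.

The substitution $V_\mu\rightarrow U^{-1}V_\mu U+U^{-1}\partial_\mu U$ introduces Stueckelberg fields, which take values in $G/H$ with the invariant metric $m$. Their self-interactions produce the non-renormalizable infinities considered by Salam. The part that no field redefinition can remove is measured by the curvature of $G/H$.

We use two standard results. First, at fixed angle and for $\sqrt s$ large compared with all the masses, the longitudinal tree amplitudes are~\cite{Cornwall,Chanowitz,Alonso,Nagai}
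\begin{equation}
\label{Amp}
{\cal A}(\alpha\beta\rightarrow\gamma\delta)=sR_{\alpha\gamma\beta\delta}+tR_{\alpha\beta\gamma\delta}+O(s^0).
\end{equation}
The indices refer to an orthonormal basis of ${\cal V}$, and $R_{\alpha\beta\alpha\beta}$ is the sectional curvature. From now on we keep only the growing terms.

Second, the curvature is given by Nomizu's formula~\cite{Nomizu}. For $x\in\fg$ define an antisymmetric operator $\Gamma_x$ on ${\cal V}$ by
\begin{equation}
\label{Koszul}
2\langle\Gamma_xPy,Pw\rangle=m([x,y],w)-m([x,w],y)-m(x,[y,w]).
\end{equation}
Then
\begin{equation}
\label{Curv}
\Gamma_xPy-\Gamma_yPx=P[x,y],\qquad R(Px,Py)=[\Gamma_x,\Gamma_y]-\Gamma_{[x,y]},
\end{equation}
and $R_{\alpha\beta\gamma\delta}=\langle R(e_\alpha,e_\beta)e_\delta,e_\gamma\rangle$.

\section{The Electroweak Lagrangian and the Boson Self-Energy}

We take
\begin{equation}
\fg=su_L(2)\oplus\fg',
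\end{equation}
where $\fg'$ is arbitrary. Let $x^a$ denote the component of $x\in\fg$ along the generator $T_a$ of $su_L(2)$. The charged currents of the quarks and leptons couple through $j^{1\mu}V^1_\mu+j^{2\mu}V^2_\mu$. We assume that $\fh$ contains the electric charge $Q$, whose $su_L(2)$ part is $T_3$. We also assume that no massless boson couples to the charged currents, so that $x^1=x^2=0$ on $\fh$. Neither custodial symmetry nor CP invariance is required.

Let $\fh^\perp$ be the complement of $\fh$ with respect to $(\ ,\ )$. For $a=1,2$ there is a unique $u_a\in\fh^\perp$ with $m(u_a,x)=x^a$. Since $\ad Q$ preserves $m$ and $\fh^\perp$, we have $[Q,u_1]=u_2$ and $[Q,u_2]=-u_1$. It follows that $u_a^3=0$ and that $m(u_a,u_b)=\delta_{ab}/r^2$ for some $r>0$. The generators $K_a=r^2u_a$ therefore satisfy
\begin{equation}
\label{Kdef}
K_a=T_a+K_a',\qquad K_a'\in\fg',\qquad m(K_a,x)=r^2x^a .
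\end{equation}
Exchange of all the vector bosons at zero momentum gives the interaction $-(j^1\cdot j^1+j^2\cdot j^2)/2r^2$. Hence
\begin{equation}
r=v/2,\qquad v=(\sqrt2G_F)^{-1/2}=246\ {\rm GeV}.
\end{equation}

We write $K=K_1$, $K'=K_1'$, and define the unit vector
\begin{equation}
W_L=PK/r .
\end{equation}
Its component along a mass eigenstate of mass $M_i$, coupled to $j^1$ with strength $g_i$, is $rg_i/M_i$. The square of this component is the fraction of $G_F$ supplied by that eigenstate. Thus $W_L$ is the longitudinal state selected by the weak current. It reduces to the usual $(W_L^++W_L^-)/\sqrt2$ when the observed $W$ saturates $G_F$.

Let us eliminate the $\fg'$ fields at Euclidean momentum $p$. The inverse transverse propagator of $V^1_\mu$ becomes $p^2/g^2+\Pi(p^2)/4$, where
\begin{equation}
\Pi(p^2)=4\min_{y\in\fg'}\bigl[m(T_1+y,T_1+y)+p^2(y,y)\bigr].
\end{equation}
This is the normalization of~\cite{Moffat}. Put $y=K'+w$. By (\ref{Kdef}) the first term is $r^2+m(w,w)$. We diagonalize $m$ on $\fg'$ in an orthonormal basis, with eigenvalues $\mu_j^2$, and denote the components of $K'$ by $\kappa_j$. The minimum is
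\begin{equation}
\label{Pi}
\Pi(p^2)=v^2+4\sum_j\kappa_j^2\frac{\mu_j^2p^2}{p^2+\mu_j^2}.
\end{equation}
This running mass grows linearly in $p^2$ below the $\mu_j^2$, and (\ref{Lag}) supplies the vertices that must accompany it.

The directions with $\mu_j=0$ span $\fh\cap\fg'$ and are orthogonal to $K'$. Also, $K$ is a combination of massive states of charge $\pm1$. If $M_W$ is the smallest mass of such a state, then $M_W^2(K,K)\le m(K,K)=r^2$. We obtain
\begin{equation}
\label{Slope}
\Pi'(0)=4(K',K')\le v^2/M_W^2 .
\end{equation}

\section{Symmetry Breaking and the Amplitude Matrix}

Define a real symmetric operator on ${\cal V}$ by $Jy=R(y,PK)PK$. According to (\ref{Amp}),
\begin{equation}
\label{AJ}
{\cal A}(W_LW_L\rightarrow\gamma\delta)=\frac{s}{r^2}J_{\gamma\delta}.
\end{equation}
We shall show that the breaking of $SU_L(2)$ prevents $J$ from being small.

From (\ref{Koszul}) and (\ref{Kdef}) we have $\langle\Gamma_KPK,Pw\rangle=-r^2[K,w]^1=0$, so that $\Gamma_KPK=0$. The first equation in (\ref{Curv}) gives $\Gamma_xPK=\Gamma_KPx-P[K,x]$ for every $x$. Using this twice, we find
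\begin{equation}
\label{Jreal}
JPx=-\Gamma_K\Gamma_xPK+\Gamma_{[K,x]}PK=-\Gamma_K^2Px+2\Gamma_KP[K,x]-P[K,[K,x]].
\end{equation}
We now complexify, taking the inner products and $m$ to be antilinear in the first argument. The operators
\begin{equation}
B=-i\Gamma_K,\qquad C=-i\,\ad K
\end{equation}
are Hermitian with respect to $\langle\ ,\ \rangle$ and $(\ ,\ )$, respectively. Eqs.~(\ref{Jreal}) and (\ref{Koszul}) become
\begin{align}
\label{IdA}
JP&=B^2P-2BPC+PC^2,\\
\label{IdB}
2\langle Px,BPy\rangle&=m(x,Cy)+m(Cx,y)+ir^2[y,\bar x]^1 .
\end{align}

For real $\omega$, consider
\begin{equation}
E(\omega)=(\omega-B)^2-J ,
\end{equation}
and put $\zeta=(C-\omega)x$. Eq.~(\ref{IdA}) gives $E(\omega)Px=2BP\zeta-P(C+\omega)\zeta$, and (\ref{IdB}) then yields
\begin{equation}
\label{Form}
\langle Px,E(\omega)Px\rangle=m(\zeta,\zeta)+ir^2[\zeta,\bar x]^1 .
\end{equation}
If $\omega$ is not an eigenvalue of $C$, we may choose $x=(C-\omega)^{-1}K_2$, so that $\zeta=K_2$. Since $CT_2=-iT_3$ and $CT_3=iT_2$, the $su_L(2)$ part of $x$ is $(\omega T_2-iT_3)/(1-\omega^2)$. Therefore
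\begin{equation}
\label{Negative}
\langle Px,E(\omega)Px\rangle=r^2-\frac{r^2}{1-\omega^2}=-\frac{r^2\omega^2}{1-\omega^2}.
\end{equation}
All dependence on $\fg'$ has dropped out, and the result is negative for $0<|\omega|<1$.

Charge conservation restricts the states involved. The automorphism $\tau=\exp(\pi\,\ad Q)$ preserves $m$ and reverses $K_1$ and $K_2$. On ${\cal V}$ it anticommutes with $B$ and commutes with $J$. Let ${\cal V}_\pm$ be its eigenspaces with eigenvalues $\pm1$, and let
\begin{equation}
N=\dim{\cal V}_+,\qquad k=\min(n-1,\,2N+1).
\end{equation}
Thus $N$ is the number of real massive vector fields of even charge. In the usual models it is the number of $Z$ bosons.

Let ${\cal U}$ be the orthogonal complement of $W_L$ in ${\cal V}_+\oplus{\cal V}_-$. It is invariant under $B$ and $J$, because $BW_L=JW_L=0$. Since $B$ exchanges ${\cal V}_+$ and ${\cal V}_-$, its rank on ${\cal U}$ is at most $2N$. Hence $B$ has at most $k$ distinct eigenvalues on ${\cal U}$.

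The vector $x$ in (\ref{Negative}) is fixed by $\tau^2$, so $Px\in{\cal V}_+\oplus{\cal V}_-$. Removing its $W_L$ component can only lower the quadratic form, since $E(\omega)W_L=\omega^2W_L$. The finitely many excluded values of $\omega$ are reached by taking limits of unit vectors. We conclude that {\it for every $\omega\in[-1,1]$ there is a unit vector $y\in{\cal U}$ with}
\begin{equation}
\label{Key}
\|(\omega-B)y\|^2\le\langle y,Jy\rangle .
\end{equation}

\section{Tree Graph Unitarity Bounds}

Let $J_{\max}$ be the largest eigenvalue of $J$. By (\ref{Key}), every point of $[-1,1]$ lies within $\sqrt{J_{\max}}$ of an eigenvalue of $B$ on ${\cal U}$. There are at most $k$ of these, so $J_{\max}\ge1/k^2$. This proves our first result: {\it in every theory of Section 3 there is a real normalized longitudinal state $V_L$ such that}
\begin{equation}
\label{Bound1}
{\cal A}(W_LW_L\rightarrow V_LV_L)\ge\frac{4s}{k^2v^2}\ge\frac{4s}{(2N+1)^2v^2}.
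\end{equation}
For the observed vector bosons alone, $k=2$ and we recover $s/v^2$.

A stronger unitarity condition follows by summing over final states. The amplitudes (\ref{AJ}) are purely $s$-wave. With the usual factors for identical particles, the $s$-wave matrix $a_0$ obeys
\begin{equation}
\|a_0|W_LW_L\rangle\|^2=\frac1{(32\pi)^2}\sum_{\gamma,\delta}|{\cal A}(W_LW_L\rightarrow\gamma\delta)|^2=\Bigl(\frac{s}{8\pi v^2}\Bigr)^2\tr J^2 .
\end{equation}
Tree unitarity requires the eigenvalues of $a_0$ to have modulus at most $1/2$. It therefore fails for $s>\Lambda_W^2$, where
\begin{equation}
\label{Lambda}
\Lambda_W^2=\frac{4\pi v^2}{(\tr J^2)^{1/2}} .
\end{equation}

To bound $\tr J^2$, choose an orthonormal basis of ${\cal U}$ in which $B$ is diagonal, with eigenvalues $b_\alpha$. Let $\omega\in[-1,1]$ differ from all the $b_\alpha$. By (\ref{Key}), the Hermitian matrix $(\omega-B)^{-1}J(\omega-B)^{-1}$ has an eigenvalue of at least $1$. Taking the trace of its square and using $2pq\le p^2+q^2$, we get
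\begin{equation}
\label{BS}
1\le\sum_{\alpha,\beta}\frac{|J_{\alpha\beta}|^2}{(\omega-b_\alpha)^2(\omega-b_\beta)^2}
\le\sum_\alpha\frac{(J^2)_{\alpha\alpha}}{(\omega-b_\alpha)^4}.
\end{equation}
Move each $b_\alpha$ outside $[-1,1]$ to the nearer endpoint. This can only increase the right-hand side.

The resulting points divide $[-1,1]$ into gaps. Double the two end gaps by reflecting them in $\pm1$. Denote the gap lengths by $d_j$ and their midpoints by $\omega_j$, all of which lie in $[-1,1]$. Set $\epsilon_j=1/2$ for the end gaps and $\epsilon_j=1$ for the others. Then
\begin{equation}
\label{Gapsum}
\sum_j\epsilon_jd_j=2,\qquad\sum_j\epsilon_j\le k .
\end{equation}
For a constant $d_0>0$, define the weight $w(d)=\max(0,\,4d_0^3d-3d_0^4)$. Gaps of zero weight are omitted from the sums below.

Fix $\alpha$ and consider the gaps of positive weight on one side of $b_\alpha$. Let the nearest have length $d$. Its midpoint is at distance at least $d/2$, and all the others lie beyond distance $d$. For each of these others, $w(d_j)\le4d_0^3d_j$, and by convexity $d_j/(\omega_j-b_\alpha)^4$ is at most the integral of $(\omega-b_\alpha)^{-4}$ over the gap. With $\xi=d_0/d$, the sum of $w(d_j)/(\omega_j-b_\alpha)^4$ on this side is therefore at most
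\begin{equation}
16(4\xi^3-3\xi^4)+\frac43\xi^3\le\frac{49}{3}\Bigl(\frac{49}{48}\Bigr)^3<\frac{35}{2},
\end{equation}
where the maximum occurs at $\xi=49/48$. We now evaluate (\ref{BS}) at $\omega_j$, multiply by $\epsilon_jw(d_j)$ and sum. Counting both sides of each $b_\alpha$ gives $\sum_j\epsilon_jw(d_j)\le35\,\tr J^2$.

Take any collection of gaps, and write $\ell=\sum\epsilon_jd_j$ and $\nu=\sum\epsilon_j$ for the sums over this collection. Its total weight is at least $4d_0^3\ell-3d_0^4\nu$. The choice $d_0=\ell/\nu$ gives
\begin{equation}
\label{Cover}
\tr J^2\ge\frac{\ell^4}{35\nu^3}.
\end{equation}
Using all the gaps and (\ref{Gapsum}), we obtain our second result: {\it in every theory of Section 3,}
\begin{equation}
\label{Bound2}
\tr J^2\ge\frac{16}{35k^3},\qquad
\Lambda_W\le(\pi\sqrt{35})^{1/2}\,k^{3/4}v<1.07\,k^{3/4}\ {\rm TeV}.
\end{equation}

Let us see how close models come to these bounds. Take $\fg=su(2)^{N+1}$, with components $x_0,\dots,x_N$ and $x_0\in su_L(2)$. For $k=2N+1$ let
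\begin{equation}
m(x,x)=\frac{kr^2}{2}\sum_{j=1}^N|x_{j-1}-x_j|^2+kr^2\bigl[(x_N^1)^2+(x_N^2)^2\bigr],
\end{equation}
where $|x|^2=\sum_a(x^a)^2$. Only the photon is massless, and there are $N$ massive neutral bosons. The generator $K=\sum_j(1-2j/k)T_1^{(j)}$ satisfies (\ref{Kdef}).

The Goldstone manifold is a product of $N$ round three-spheres and one two-sphere. On each three-sphere $PK$ has the component $(2/k)T_1$, and $J=-\frac14(\ad\frac2kT_1)^2$ has the eigenvalue $1/k^2$ twice. On the two-sphere the component is $T_1/k$, and $J=-(\ad\frac1kT_1)^2$ has the eigenvalue $1/k^2$ once. The remaining eigenvalues vanish, so that
\begin{equation}
J_{\max}=1/k^2,\qquad\tr J^2=1/k^3 .
\end{equation}
Thus (\ref{Bound1}) is attained for every $N$. The bound on $\Lambda_W$ in (\ref{Bound2}) exceeds the value in this model only by the factor $(35/16)^{1/4}<1.22$.

The usual custodial chain has $m(x,x)=Nr^2\sum_{j=1}^N|x_{j-1}-x_j|^2$, with $x_N$ restricted to the hypercharge direction $T_3$. Now $K=\sum_j(1-j/N)T_1^{(j)}$, and the same calculation gives
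\begin{equation}
\label{Chain}
J_{\max}=(2N)^{-2},\qquad\tr J^2=(2N)^{-3}.
\end{equation}
This reproduces the known elastic amplitude $s/N^2v^2$~\cite{Casalbuoni}. At large $N$, no other group, link structure or breaking of custodial symmetry can raise $\Lambda_W$ by more than $22\%$ above its value in this chain.

\section{An Arbitrary Number of Vector Bosons}

The preceding bounds weaken as $N\rightarrow\infty$. We now remove the dependence on $N$ by limiting the gauge couplings. Let $\lambda$ be the largest value of $g_I^2C_2(G_I)$ among the simple factors of $G'$, so that $\lambda=2g_I^2$ for $SU(2)$. Then $-\tr(\ad y)^2\le\lambda(y,y)$ on $\fg'$, and (\ref{Slope}) gives
\begin{equation}
\label{Neff}
{\cal N}\equiv\mathrm{tr}_{\fg'}C^2\le\frac14\lambda\Pi'(0).
\end{equation}
We shall show that ${\cal N}$ limits the number of large eigenvalues of $B$.

On ${\cal V}\oplus{\cal V}$ define
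\begin{equation}
{\cal M}=\begin{pmatrix}B&1\\J&B\end{pmatrix},\qquad
\Phi x=\begin{pmatrix}Px\\PCx-BPx\end{pmatrix},\qquad
\Omega\left(\begin{pmatrix}y\\z\end{pmatrix},\begin{pmatrix}y'\\z'\end{pmatrix}\right)=\langle y,z'\rangle+\langle z,y'\rangle .
\end{equation}
The form $\Omega$ is nondegenerate, ${\cal M}$ is self-adjoint with respect to it, and $\det(\omega-{\cal M})=\det E(\omega)$. Eqs.~(\ref{IdA}) and (\ref{IdB}) state that
\begin{equation}
\label{Intertwine}
{\cal M}\Phi=\Phi C,\qquad\Omega(\Phi x,\Phi y)=-ir^2[y,\bar x]^1 .
\end{equation}

Let ${\cal W}$ be the complex span of $\Phi(\fg'\oplus\mathbb{R}K)$. The space $P\fg'$ is defined by $x^1=x^2=0$, because $T_3$ differs from $Q$ by an element of $\fg'$. Hence $P(\fg'\oplus\mathbb{R}K)$ has dimension $n-1$, and the kernel of $P$ on this algebra is $\fh\cap\fg'$. For $h$ in this kernel, $[h,K]\in\fh^\perp$ and $m([h,K],x)=-r^2[h,x]^1=0$, so $[h,K]=0$ and $\Phi h=0$. Therefore $\dim{\cal W}=n-1$. By (\ref{Intertwine}), ${\cal M}$ preserves ${\cal W}$ and has there real eigenvalues $c_1,\dots,c_{n-1}$ with $\sum c_j^2={\cal N}$.

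The $\Omega$-orthogonal space ${\cal W}^\perp$ has dimension $n+1$. By (\ref{Intertwine}) it contains ${\cal W}$, $\Phi T_2$ and $\Phi T_3$. The last two vectors have a nonsingular Gram matrix, so they span ${\cal W}^\perp/{\cal W}$. On this quotient ${\cal M}$ has the eigenvalues $\pm1$. Finally, $({\cal V}\oplus{\cal V})/{\cal W}^\perp$ is dual to ${\cal W}$ and carries the eigenvalues $c_j$ again. We have thus found
\begin{equation}
\label{Det}
\det E(\omega)=(\omega^2-1)\prod_{j=1}^{n-1}(\omega-c_j)^2,\qquad
\tr B^2+\tr J=\frac12\tr{\cal M}^2=1+{\cal N}.
\end{equation}

We next use Carleman's inequality $\ln|\det(1-S)|\le-{\rm Re}\,\tr S+\frac12\tr S^\dagger S$. It follows by applying $\ln z\le z-1$ to the eigenvalues of $(1-S)^\dagger(1-S)$. Take $S=(i\eta-B)^{-2}J$ with $\eta>0$, and set $c_0=1$. The first equation in (\ref{Det}) gives
\begin{equation}
\label{Carleman}
\sum_{j=0}^{n-1}\ln\Bigl(1+\frac{c_j^2}{\eta^2}\Bigr)-\tr\ln\Bigl(1+\frac{B^2}{\eta^2}\Bigr)\le-{\rm Re}\,\tr S+\frac{\tr J^2}{2\eta^4}.
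\end{equation}
With $u=b^2/\eta^2$, define
\begin{equation}
\psi(b)=\eta^2[u-\ln(1+u)],\qquad
\chi(b)=1+\eta^2\,{\rm Re}\frac1{(i\eta-b)^2}=\frac{u(u+3)}{(1+u)^2},
\end{equation}
and let $\Psi=\tr\psi(B)$. We drop the first sum in (\ref{Carleman}), which is positive, and use the second equation in (\ref{Det}). This yields
\begin{equation}
\Psi\le1+{\cal N}-\tr[\chi(B)J]+\frac{\tr J^2}{2\eta^2}.
\end{equation}
Now $\chi\le3u/(1+u)$ and $u-\ln(1+u)\ge u^2/[2(1+u)]$, so $\chi^2\le18\psi/\eta^2$. The Schwarz inequality gives
\begin{equation}
|\tr[\chi(B)J]|\le\frac{(18\Psi\,\tr J^2)^{1/2}}{\eta}\le\frac{\Psi}{16}+\frac{72\,\tr J^2}{\eta^2}.
\end{equation}
Choosing $\eta=1/5$, we arrive at
\begin{equation}
\label{Psi}
\frac{15}{16}\Psi\le1+{\cal N}+1813\,\tr J^2 .
\end{equation}

Let $q$ be the number of eigenvalues of $B$ with $|b|>3/5$. The function $\psi$ increases with $|b|$, and $\psi(3/5)=(9-\ln10)/25>4/15$. If $\tr J^2\le10^{-4}$, then (\ref{Psi}) gives $q\le5+4{\cal N}$.

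In (\ref{Cover}) we select the two end gaps and, for each eigenvalue on ${\cal U}$ with $|b|>3/5$, the adjacent gap on the side facing the origin. These gaps cover $3/5<|\omega|\le1$. Hence $\ell\ge4/5$ and $\nu\le q+1$, so that
\begin{equation}
\label{trJ3}
\tr J^2\ge\frac{(4/5)^4}{35(6+4{\cal N})^3}.
\end{equation}
The right-hand side is less than $10^{-4}$, so (\ref{trJ3}) also holds when $\tr J^2>10^{-4}$. Combining (\ref{Slope}), (\ref{Lambda}) and (\ref{Neff}), we obtain our third result: {\it in every theory of Section 3, whatever the number of vector bosons,}
\begin{equation}
\label{Bound3}
\Lambda_W\le\frac52(\pi\sqrt{35})^{1/2}\bigl[6+\lambda\Pi'(0)\bigr]^{3/4}v
<2.66\Bigl(6+\frac{\lambda v^2}{M_W^2}\Bigr)^{3/4}\ {\rm TeV}.
\end{equation}

For example, $\lambda\le8\pi$ corresponds to $g_I^2/4\pi\le1$ for $SU(2)$ factors, and gives $\Lambda_W<165$ TeV. The numerical constant is not optimal, but the exponent is. The custodial chain with equal $SU(2)$ couplings in $G'$ has $\lambda\Pi'(0)=8\sum_{j=1}^{N-1}(1-j/N)^2\simeq8N/3$. By (\ref{Chain}), it comes within a factor $3.8$ of the first bound in (\ref{Bound3}) as $N\rightarrow\infty$.

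\section{A Composite Higgs Particle}

The same method applies when the observed Higgs particle is itself a Goldstone boson~\cite{Agashe}. Let the Goldstone manifold be $G/H$, where $G=SO(5)\times G'$ and $H$ projects onto $SO(4)\subset SO(5)$. The metric $m$ is again any invariant one. The group $G'$ and the EW subgroup of $SO(5)$ are gauged, leaving $n$ massive vector bosons and one Higgs particle. Now $\dim{\cal V}=n+1$, and (\ref{Amp}) holds for all these states.

Let $T_1,\dots,T_4$ be the broken generators of $SO(5)$, with $T_1$ in the $W^1$ direction. We normalize them so that $T_1$, $T_a$ and $[T_1,T_a]$ obey the $su(2)$ relations for $a=2,3,4$. Since $H$ acts irreducibly on them, there are generators $K_a$ with $so(5)$ part $T_a$ and $m(K_a,x)=f^2x^a$. Any $so(4)$ part of $K_a$ has been removed by adding an element of $\fh$. Here $f$ is the radius of the four-sphere that remains when the $G'$ bosons are eliminated. The low energy Higgs coupling to the $W$, in units of its standard value, obeys $\kappa_V^2=1-v^2/f^2$.

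Eqs.~(\ref{AJ})--(\ref{Form}) hold with $r$ replaced by $f$. We may now take $\zeta=\sum_{a=2}^4z_aK_a$ for any complex $z_a$. Since $[T_a,T_b]^1=0$ and $[T_a,[T_1,T_b]]^1=\delta_{ab}$, the right-hand side of (\ref{Negative}) becomes $-f^2\omega^2\sum_a|z_a|^2/(1-\omega^2)$.

Thus, for all but finitely many $\omega\in[-1,1]$, $E(\omega)$ is negative on a three-dimensional subspace orthogonal to $W_L$. By the minimax principle, at least three of the $n$ eigenvalues of $B$ on the complement of $W_L$ lie within $\sqrt{J_{\max}}$ of $\omega$. Integrating over $\omega$ gives $2n\sqrt{J_{\max}}\ge6$. The derivation of (\ref{Cover}) is unchanged, with $\nu\le n$. Hence some real combination $\phi$ of the longitudinal and Higgs states satisfies
\begin{equation}
{\cal A}(W_LW_L\rightarrow\phi\phi)\ge\frac{9(1-\kappa_V^2)}{n^2}\frac{s}{v^2},
\qquad\mbox{and}\qquad
\Lambda_W^2\le\frac{4\pi\sqrt{35}\,n^{3/2}v^2}{1-\kappa_V^2}.
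\end{equation}
The first inequality is an equality in the minimal model, for which $n=3$.

\section{Conclusions}

The Fermi constant alone fixes a minimum growth of longitudinal $W$ scattering for a given number of vector bosons. The bound (\ref{Bound1}) is the best possible for every $N$, and (\ref{Bound2}) determines the largest possible $\Lambda_W$ to within $22\%$. By (\ref{Bound3}), a running mass of the form (\ref{Pi}) can postpone the loss of tree unitarity only by an amount controlled by $\lambda\Pi'(0)$, however many poles it has. At fixed $G_F$ and $M_W$, the limit $\Lambda_W\rightarrow\infty$ requires a gauge coupling to diverge.

These results concern the coefficient of $s$ in the tree amplitudes. As usual, $\Lambda_W$ is a physical cutoff when it lies well above the masses of the vector bosons retained in the theory. We have not treated higher derivative interactions, particles of higher spin, or strongly coupled self-energies such as those of technicolor.

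The bounds are sharp, in the senses stated, for the initial state $W_LW_L$. Initial states of heavy vector bosons can lower the cutoff further, to order $\sqrt N\,v$ in the linear chain. Whether a square root law holds for all channels in every theory remains open.

\end{document}
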